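\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{hyperref}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\length}{length}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\H}{\mathbb H}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\J}{\mathscr J}
\newcommand{\K}{\mathscr K}
\newcommand{\M}{\mathscr M}
\newcommand{\T}{\mathscr T}
\newcommand{\oD}{\overline{D}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\del}{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
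\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Knots and minimal discs: a direct proof of Fine's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fine proved that a generic knot in the 3-sphere bounds finitely many minimal discs in hyperbolic 4-space, and that the signed count of those with a given self-linking number is an isotopy invariant. We give a short proof using classical elliptic theory. Compactness comes from the Schwarz lemma, Jensen's formula and one explicit barrier. The deformation theory rests on the maximum principle for the Jacobi operator. Twistor spaces, the 0-calculus, varifold regularity and the Willmore equation are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

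\subsection{Overview and discussion}

In \cite{Fine}, Fine showed that \emph{counting the minimal discs in $\H^4$ which fill a knot $K\subset\del\H^4\cong S^3$ gives an invariant of $K$}. His proof lifts the discs to $J$-holomorphic curves in the twistor space of $\H^4$ and builds Fredholm and compactness theories for an equation which degenerates at infinity. We know of no other proof. The purpose of this article is to give a simpler one, working with the discs themselves and using no result from \cite{Fine}. We treat only discs, and do not revisit the results of \cite{Fine} on surfaces of other topological types.

The article is arranged as follows. \S\ref{compactness} proves compactness and boundary regularity. \S\ref{jacobi} gives the linear theory. \S\ref{moduli} shows that branch points occur in codimension two, and that the immersed discs form oriented manifolds over suitable finite-dimensional families of knots. \S\ref{invariants} identifies the count with a Brouwer degree.

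We use the half-space model $\H^4=\{(x,y):x>0,\ y\in\R^3\}$, with the point $\infty$ off the knot. The coordinate vectors are $e_0=\del_x$ and $e_1,e_2,e_3$, and we also write $x,y$ for the components of a map $f$. The unit disc is $D$, with coordinate $z=re^{i\theta}$. We put $\sigma=\frac12(1-|z|^2)$, so the Poincar\'e metric is $\sigma^{-2}|\diff z|^2$. Norms, derivatives and integrals are Euclidean unless we say otherwise. We write
\[
u=O_\infty(w)\quad\text{if}\quad \sigma^k|\nabla^ku|\leq C_kw\ \text{ for all }k\geq0 .
\]
An \emph{interior estimate} is a standard $L^p$ or Schauder estimate \cite{GT}, applied on the disc with centre $z$ and radius $\sigma(z)/2$ after rescaling it to unit size. The supremum over $z$ of the $C^{k,\alpha}$ norms on these rescaled discs defines a Banach space $\Lambda^{k,\alpha}$.

\subsection{Statement of main result}\label{statement}

Fix $0<\alpha<1$. A \emph{knot} is an oriented embedded $C^{2,\alpha}$ circle in $S^3$. A \emph{minimal disc filling $K$} is a $C^1$ map $f\colon\oD\to\overline{\H}{}^4$ which restricts to a weakly conformal harmonic map $D\to\H^4$ and to an orientation-preserving diffeomorphism $S^1\to K$. Discs are counted modulo biholomorphisms of $D$, and may have branch points, where $\diff f=0$. We will see that $f$ is automatically $C^{2,\alpha}$ on $\oD$ and orthogonal to $\del\H^4$, so these are the discs described in \cite[\S1.2]{Fine}.

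Let $f$ be an immersed minimal disc.
\begin{itemize}
\item It is \emph{non-degenerate} if it has no non-zero normal Jacobi field of bounded hyperbolic length.
\item Its \emph{Morse index} $\ind(f)$ is the largest dimension of a space of compactly supported normal fields on which the second variation of area is negative definite.
\item A nowhere-zero normal field on $\oD$, which is unique up to homotopy, restricts to a framing of $K$. The \emph{self-linking number} $d(f)\in\Z$ is the linking number of $K$ with its push-off in this framing.
\end{itemize}
We call $K$ \emph{regular} if every minimal disc filling it is immersed and non-degenerate.

\begin{theorem}[Fine]\label{main}~
\begin{enumerate}
\item Regular knots are open and dense among all knots, in the $C^{2,\alpha}$ topology.
\item A regular knot is filled by finitely many minimal discs, each of finite index.
\item For each $d\in\Z$, the integer
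\[
n_d(K)=\sum_{f\text{ fills }K,\ d(f)=d}(-1)^{\ind(f)}
\]
takes the same value on any two isotopic regular knots.
\item For the unknot, $n_0=1$ and $n_d=0$ when $d\neq0$.
\end{enumerate}
\end{theorem}

Part 3 is the main theorem of \cite{Fine}, Theorem~6.4 there. Fine describes the generic knots as those regular values of the boundary map which bound no branched disc. This is the same condition as ours; see Remark~\ref{regular-value}. He specifies signs by trivialising a determinant line bundle, whereas we use the Morse index. Our proof applies to any coherent choice of signs; see Remark~\ref{other-signs}.

\subsection{Remarks on the proofs}

The main saving is in compactness. In the ball model $\log|f|$ is subharmonic. This gives the Schwarz lemma and, by Jensen's formula, a reverse Schwarz lemma at points close to infinity. A barrier, valid for all minimal discs whether graphical or not, then gives uniform H\"older control of the Euclidean mean curvature. At that point the $C^{2,\alpha}$ bound is a linear Schauder estimate. This replaces the blow-up arguments and the Willmore equation in \cite{Fine}.

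The Jacobi operator is a compact perturbation of an operator obeying the maximum principle. This shows that it has index zero, and also supplies the orientation. To study its solutions at infinity, we divide by $x^3$ and obtain a non-degenerate equation in six variables.

Finally, we do not construct a manifold of branched discs. It is enough to bound their Hausdorff dimension, which we do by estimating the difference of two nearby discs.

\subsection{Context: counting minimal surfaces}

The overall strategy is an old one. Degree theory for minimal discs is due to Tomi and Tromba \cite{TT}. Signs given by the Morse index appear in the work of Tromba \cite{Tromba} and White \cite{White}, and orienting by Leray--Schauder signs follows Elworthy and Tromba \cite{ET}. The codimension of branched discs in Euclidean space was computed by B\"ohme and Tromba \cite{BT}. Alexakis and Mazzeo \cite{AM} brought degree theory to minimal surfaces in $\H^3$. From them and from \cite{Fine} we take the idea of moving the knot to remove the cokernel, by Green's formula and unique continuation at infinity.

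Several of our tools also have precedents. Lemma~\ref{schwarz} is a conformal counterpart of the bound on density by the visual length of the boundary; see \cite{Gromov,EWW} and, for hyperbolic space, Nguyen \cite{Nguyen}. Barriers at infinity go back to Anderson \cite{Anderson}. Boundary regularity was developed by Hardt and Lin \cite{HL} and Lin \cite{Lin}, and recently for area minimisers of high codimension by Jiang and Xie \cite{JX}. Lemma~\ref{dirichlet} follows the method of Graham and Lee \cite{GL}. Lemma~\ref{continuation} plays the role of Mazzeo's theorem \cite{Mazzeo}; its proof uses Weinstein's device of adding variables \cite{Weinstein}.

For the conjectured relation between $n_d$ and the HOMFLYPT polynomial, and numerical evidence for it, see Schettini Gherardini and Usula \cite{SU}.

\section{Compactness of minimal discs}\label{compactness}

\subsection{Statement of main result of \S\ref{compactness}}

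Let $\K$ be the open set of embeddings in $C^{2,\alpha}(S^1,\R^3)$. Let $\M$ be the set of pairs $(f,\gamma)$, where $\gamma\in\K$ and $f$ is a minimal disc filling $\gamma(S^1)$, parametrised so that
\[
f(\zeta)=\gamma(\zeta)\quad\text{for }\zeta=1,i,-1 .
\]
We give $\M$ the topology of $C^0\times C^{2,\alpha}$, and define $\beta\colon\M\to\K$ by $\beta(f,\gamma)=\gamma$.

\begin{theorem}\label{proper}
Let $\gamma$ range over a compact subset of $\K$. Every minimal disc filling $K=\gamma(S^1)$ has a parametrisation in which, with uniform constants,
\begin{equation}\label{bounds}
\|f\|_{C^{2,\alpha}(\oD)}\leq C,\qquad \nabla^2f=O_\infty(1),\qquad x\geq\sigma/C .
\end{equation}
Along $S^1$, $\del_rf$ is a non-zero multiple of $e_0$.

The map $\beta$ is proper. A convergent sequence in $\M$ satisfies \eqref{bounds} uniformly, and converges in $C^2(\oD)$ and in $C^\infty_{\mathrm{loc}}(D)$.
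\end{theorem}

Throughout \S\ref{compactness}, constants depend only on the compact set of knots. The harmonic map equation is
\begin{equation}\label{harmonic}
x\Delta f-2\nabla x\cdot\nabla f+|\nabla f|^2e_0=0 .
\end{equation}
Away from branch points, let $T$ be the tangent plane of $f$, and denote tangential and normal parts by $\top$ and $\perp$. By conformality, \eqref{harmonic} says that
\begin{equation}\label{H}
\Delta f=\tfrac12|\nabla f|^2H,\qquad H=-2x^{-1}e_0^\perp .
\end{equation}
Here $H$ is the Euclidean mean curvature vector. The scalar operator
\[
L=\Delta-2x^{-1}\nabla x\cdot\nabla
\]
obeys the maximum principle. For a function $F$ on the half-space, \eqref{harmonic} gives
\begin{equation}\label{chain}
L(F\circ f)=\tfrac12|\nabla f|^2\left(\tr_T\nabla^2F-2x^{-1}\del_xF\right),
\end{equation}
where the right-hand side is zero at branch points. In particular
\begin{equation}\label{identities}
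Ly_i=0,\qquad L|f|^2=0,\qquad Lx=-x^{-1}|\nabla f|^2,\qquad \Delta x=-\tfrac14x|\nabla f|^2|H|^2\leq0 .
\end{equation}

\subsection{A two-sided Schwarz lemma}

\begin{lemma}\label{schwarz}
A minimal disc does not increase hyperbolic distances, and $\nabla f=O_\infty(x/\sigma)$. There are $c,\epsilon>0$ such that $|\nabla f|\geq cx/\sigma$ wherever $0<x\leq\epsilon$.
\end{lemma}

\begin{proof}
The quantity $\sigma|\nabla f|/x$ is invariant under reparametrisation, so we may work at $z=0$. Write $F$ for the map $f$ in the ball model centred at $f(0)$. If $\rho$ is hyperbolic distance from the centre, then $\log|F|=\log\tanh(\rho/2)$. The hyperbolic Hessian of $\log\tanh(\rho/2)$ has trace
\[
2\cosh\rho\,(\sinh\rho)^{-2}\big(1-\big|\diff\rho|_T\big|^2\big)\geq0
\]
on any 2-plane $T$, so $\log|F|$ is subharmonic. The maximum principle for $\log|F|-\log|z|$ gives $|F(z)|\leq|z|$. Hence $f$ does not increase distances. Interior estimates for \eqref{harmonic} now give $\nabla f=O_\infty(x/\sigma)$, and also
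\[
|F(z)-\diff F_0(z)|\leq C|z|^2\quad\text{for }|z|\leq\tfrac12 .
\]

Let $\ell$ be the length of $F(S^1)$. The mean of $\log|F|$ over $|z|=r$ is a convex function of $\log r$. At $r=1$ it vanishes, and its slope is at most $\ell/2\pi$, because $|\del_rF|=|\del_\theta F|$ there. So the mean is at least $(\ell/2\pi)\log r$, and
\[
r^{\ell/2\pi}\leq\max_{|z|=r}|F|\leq\|\diff F_0\|\,r+Cr^2\qquad(r\leq\tfrac12).
\]
If $\ell\leq3\pi$, then taking $r$ small and fixed gives a positive lower bound for $\|\diff F_0\|$, as required.

It remains to bound $\ell$. If $f(0)=(x_0,y_0)$ then
\[
\ell=\int_K\frac{2x_0}{x_0^2+|y-y_0|^2}\,|\diff y| .
\]
Choose $\delta>0$ so that every ball of radius $\delta$ meets $K$ within a graph of slope at most $\frac12$ over a line. The part of $K$ within $\delta$ of $y_0$ contributes at most $\frac{\sqrt5}{2}\cdot2\pi<3\pi$ to $\ell$. The rest contributes at most $2x_0\delta^{-2}\length(K)$. So $\ell\leq3\pi$ when $x_0$ is small.
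\end{proof}

\subsection{A barrier}

Put the origin at a point of $K$, and rotate so that $K$ has tangent $e_1$ and curvature vector $\kappa=\kappa_2e_2+\kappa_3e_3$ there. By \eqref{identities}, the functions
\[
w_a=y_a-\tfrac12\kappa_a|f|^2,\qquad a=2,3,
\]
satisfy $Lw_a=0$.

\begin{lemma}\label{barrier}
On the whole of $\oD$ we have $|w_a|\leq C|f|^{2+\alpha}$.
\end{lemma}

\begin{proof}
On $S^1$ this is Taylor's theorem for $K$. Let
\[
M=(1-\alpha)^{-1},\qquad q=Mx^2+|y|^2,\qquad B=q^{1+\alpha/2}.
\]
With $n=(Mx,y)$, we have $|n|^2\leq Mq$ and
\[
\nabla^2B=(2+\alpha)q^{\alpha/2}\left(\mathrm{diag}(M,1,1,1)+\alpha q^{-1}n\otimes n\right).
\]
So for \emph{every} 2-plane $T$,
\[
\tr_T\nabla^2B-2x^{-1}\del_xB\leq(2+\alpha)q^{\alpha/2}(M+1+\alpha M-2M)=0 .
\]
By \eqref{chain}, $L(B\circ f)\leq0$. Now apply the maximum principle to $C\,B\circ f\pm w_a$.
\end{proof}

\begin{lemma}\label{mean-curvature}
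After decreasing $\epsilon$, we have $|H|\leq C$ and $\nabla H=O_\infty(x^\alpha/\sigma)$ wherever $0<x\leq\epsilon$.
\end{lemma}

\begin{proof}
Let $f(z_0)=(x_0,y_0)$ with $0<x_0\leq\epsilon$. The function $|f-(0,y_0)|^2$ is killed by $L$, so attains its minimum on $S^1$. Hence some point of $K$ lies within $x_0$ of $y_0$, and we take it as the origin. By Lemma~\ref{schwarz}, $|f|\leq Cx_0$ on the disc of radius $\sigma(z_0)/2$ about $z_0$. Lemma~\ref{barrier} and interior estimates for $L$ then give $w_a=O_\infty(x^{2+\alpha})$. This estimate, and those below, hold at $z_0$.

Let $\nu_a=e_a-\kappa_af$, so that $\diff w_a=\nu_a\cdot\diff f$. The lower bound in Lemma~\ref{schwarz} gives
\[
\nu_a^\top=2|\nabla f|^{-2}\,\nabla w_a\cdot\nabla f=O_\infty(x^{1+\alpha}),\qquad\text{and so}\qquad \nu_a^\perp=e_a+O_\infty(x).
\]
For small $\epsilon$, the $\nu_a^\perp$ are a nearly orthonormal basis of the normal plane. Since $e_0\cdot\nu_a=-\kappa_ax$,
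\[
H\cdot\nu_a^\perp=-2x^{-1}\big(e_0\cdot\nu_a-e_0\cdot\nu_a^\top\big)=2\kappa_a+O_\infty(x^\alpha).
\]
Therefore $H=2\kappa+O_\infty(x^\alpha)$, where $\kappa$ is a bounded constant vector.
\end{proof}

\subsection{The proof of Theorem~\ref{proper}}

By Lemma~\ref{mean-curvature}, $e_0^\perp=O(x)$. So $e_0$ is tangent to $f$ along $S^1$. It is orthogonal to $\del_\theta f$ there, and hence parallel to $\del_rf$. Decreasing $\epsilon$ once more, and using \eqref{identities}, we can arrange that
\begin{equation}\label{collar}
|\nabla x|^2\geq\tfrac14|\nabla f|^2>0,\qquad \Delta(x+x^2)\geq0\qquad\text{where }x\leq\epsilon .
\end{equation}

We first choose the parametrisation. Since $x$ has no critical points in $\{x\leq\epsilon\}$, this set is a collar of $S^1$. Thus $\Gamma=\{x=\epsilon\}$ is a single Jordan curve, enclosing $\{x>\epsilon\}$. As $x$ is superharmonic,
\[
\int_\Gamma|\nabla x|\leq\int_{S^1}|\nabla x|=\length(K).
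\]
On $\Gamma$ we have $|\nabla x|\geq c\epsilon/2\sigma$, so the Poincar\'e length of $\Gamma$ is uniformly bounded. Reparametrise so that $0\in\Gamma$. Then $\{x\geq\epsilon\}\subset\{|z|\leq r_0\}$ for a uniform $r_0<1$.

Since $x(0)=\epsilon$, the Schwarz lemma gives $x\geq\sigma/C$, and bounds all derivatives of $f$ on compact subsets of $D$. On the annulus $r_0\leq|z|\leq1$, compare the subharmonic function $x+x^2$ with a multiple of $-\log|z|$. This gives $x\leq C\sigma$, so $\nabla f=O_\infty(1)$ by Lemma~\ref{schwarz}. The map $f$ itself is bounded, because $L|f|^2=0$.

On the annulus $H$ is bounded and $|\nabla H|\leq C\sigma^{\alpha-1}$. Integrating the second bound along radial and circular arcs shows that $H$ is bounded in $C^{0,\alpha}$. Now regard \eqref{H} as Poisson's equation for $f$, with the Dirichlet condition $x=0$ and the Neumann condition $\del_ry=0$. Its right-hand side is bounded, so $L^p$ estimates bound $f$ in $C^{1,\alpha}(\oD)$. The right-hand side is then bounded in $C^{0,\alpha}$, so Schauder estimates bound $f$ in $C^{2,\alpha}(\oD)$. Since $\Delta f=O_\infty(1)$, interior estimates for $f$ minus its linear Taylor polynomial give $\nabla^2f=O_\infty(1)$. This proves \eqref{bounds}.

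Finally, suppose $\gamma_n\to\gamma$ in $\K$, and let $f_n$ be discs filling these knots, parametrised as above. A subsequence converges in $C^2(\oD)$ and $C^\infty_{\mathrm{loc}}(D)$. The limit $f$ satisfies $x\geq\sigma/C$, so $|\del_\theta f|=|\del_rf|\geq1/C$ on $S^1$. Thus $\gamma^{-1}\circ f|_{S^1}$ is an immersion of degree one, and $f$ is a minimal disc filling $\gamma(S^1)$. The biholomorphisms which restore the three-point condition converge too. The remaining assertions follow.\qed

\section{The Jacobi operator}\label{jacobi}

Fix $(f,\gamma)\in\M$. The main result of this section is Proposition~\ref{large-exists}. It says that moving the knot gives enough freedom both to remove the cokernel of the Jacobi operator and to control derivatives of Jacobi fields at the branch points.

\subsection{The Dirichlet problem}

The harmonic map equation says that $f_z$ is a holomorphic section of $f^*T\H^4\otimes\C$, with its Koszul--Malgrange structure \cite{KM}. So near a branch point $a$,
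\begin{equation}\label{branch}
f_z=(z-a)^ms(z),\qquad s\text{ smooth},\quad s(a)\neq0,
\end{equation}
where $m\geq1$ is the \emph{order} of $a$. There are finitely many branch points, and the normal planes extend across them to a smooth bundle $N$. The projection $\Pi\colon\R^4\to N$ is $C^1$ on $\oD$, with $\nabla\Pi=O_\infty(1)$. On sections of $N$, $\nabla$ denotes the connection $\Pi\,\diff$.

For any immersion $g$, put $\mathbf H(g)=H(g)+2x^{-1}e_0^\perp$, where $H(g)$ is its Euclidean mean curvature vector. This is $x^{-2}$ times the hyperbolic mean curvature vector. In these terms, the usual formula for the Jacobi operator reads
\begin{equation}\label{linearisation}
\diff\mathbf H_f(V)=-2|\nabla f|^{-2}J(V^\perp),\qquad J=J_0-\A,\qquad J_0=\nabla^*\nabla+2x^{-1}\nabla_{\nabla x},
\end{equation}
away from branch points. The symmetric endomorphism $\A$ comes from the trace-free second fundamental form: $\A v\cdot v$ is the squared norm of the complex-antilinear part of $(\diff\Pi)v\colon T_zD\to T$. So $J$ has smooth coefficients even at branch points, and $\A=O_\infty(1)$. The operator $J$ is symmetric for the weight $x^{-2}$, and the second variation of area is $\int x^{-2}Jv\cdot v$.

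A map $\eta\in C^{2,\alpha}(S^1,\R^3)$ is a variation of $\gamma$, which we regard as a vector field along $K$. We pull it back to $S^1$ by $f$, and extend it to $\hat\eta\in C^{2,\alpha}(\oD,\R^3)$ using a fixed cut-off in $r$, so that $\del_r\hat\eta=0$ near $S^1$. Put
\[
X=\sigma^2\Lambda^{2,\alpha}(N),\qquad Y=\Lambda^{0,\alpha}(N).
\]

\begin{lemma}\label{dirichlet}~
\begin{enumerate}
\item If $\sigma q$ is a bounded section of $N$, there is a unique section $v$, continuous on $\oD$, with $J_0v=q$ and $v=\hat\eta^\perp$ on $S^1$. Its Lipschitz norm is at most $C(\sup\sigma|q|+\|\eta\|_{C^2})$. Near an immersed disc in $\M$, the constant is uniform.
\item If $q$ is bounded and $\eta=0$, then $v=O(\sigma^2)$.
\item The map $J\colon X\to Y$ is Fredholm of index zero. Its image is the annihilator of its kernel under the pairing $\int x^{-2}q\cdot\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
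Kato's inequality gives $-L|v|\leq|J_0v|$ weakly. This proves uniqueness, and lets us compare sections with scalar supersolutions. By \eqref{identities}, $-L(xh)=-x\Delta h+x^{-1}h|\nabla f|^2$ for any function $h$. Now $\Delta\sigma=-2$, $x$ is comparable to $\sigma$, and $\nabla f\neq0$ near $S^1$. Hence
\[
-L(x+x\sigma)\geq c/\sigma,\qquad -L(x\sigma)\geq c .
\]
Write $v=\hat\eta^\perp+\xi$, and note that $J_0\hat\eta^\perp=O(1/\sigma)$. Solve for $\xi$ on $|z|\leq r$ with zero boundary values, compare with $x+x\sigma$, and let $r\to1$. This gives a solution with $\xi=O(\sigma)$, and interior estimates bound $\nabla\xi$. This proves part~1. Comparing with $x\sigma$ instead proves part~2.

By part~2 and interior estimates, $J_0\colon X\to Y$ is an isomorphism. The map $\A\colon X\to Y$ gains both decay and derivatives, so is compact, and $J$ has index zero. Elements of $X$ decay fast enough to integrate by parts, so the image of $J$ annihilates its kernel. The two subspaces in part~3 have the same finite codimension, and so are equal.
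\end{proof}

We write $\ker J$ for the kernel on $X$. By the lemma, a Jacobi field which is continuous on $\oD$ and zero on $S^1$ lies in $X$. So an immersed disc is non-degenerate exactly when $\ker J=0$.

\subsection{Unique continuation at infinity}

We use Aronszajn's theorem \cite{Aronszajn}: if a vector-valued $W^{2,2}_{\mathrm{loc}}$ function on a connected open subset of $\R^n$ satisfies $|\Delta u|\leq C(|u|+|\nabla u|)$ and vanishes to infinite order at a point, then it is zero.

\begin{lemma}\label{continuation}
Suppose $J\chi=0$ and $\chi=O(\sigma^2)$ on an annulus $r_0<|z|<1$. Then $\chi/x^3$ is Lipschitz near $S^1$. If its boundary value $\chi_3$ is identically zero, then so is $\chi$.
\end{lemma}

\begin{proof}
Put $u=\chi/x^3$. By \eqref{chain}, $L(x^3)=-\frac34x^3|\nabla f|^2|H|^2$. So near $S^1$,
\[
\nabla^*\nabla u-4x^{-1}\nabla_{\nabla x}u=O(|u|).
\]
The curvature of $N$ is quadratic in $\nabla\Pi$, and so bounded. Solve the Dirichlet problem for a function $h$ whose Laplacian is this curvature. Then $N$ has an orthonormal frame with connection form $*\diff h$, which is bounded and co-closed. The frame has bounded derivative, so extends continuously to $S^1$. We use it, together with the coordinates $z=e^{-t+i\theta}$. Since $x/t$ is positive and $C^1$ up to $t=0$, we obtain
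\[
u_{tt}+\frac4tu_t+u_{\theta\theta}=O(|u|+|\nabla u|).
\]

The left-hand side is the Laplacian of $u(|\mathbf t|,\theta)$ on $\R^5\times S^1$. We have $u=O(t^{-1})$, and $\nabla u=O(t^{-2})$ by interior estimates, so this function is in $W^{1,2}$ near the axis $\mathbf t=0$. The axis has codimension five, so $|\Delta u|\leq C(|u|+|\nabla u|)$ holds weakly across it. Elliptic regularity gives $u\in W^{2,p}_{\mathrm{loc}}$ for all finite $p$. In particular $u$ is $C^1$.

Suppose $u$ vanishes on the axis, and let $M(\rho)$ be the supremum of $|u|$ on the ball of radius $\rho$ about a point of the axis. If $u$ does not vanish to infinite order there, then $M(2\rho_j)\leq CM(\rho_j)$ for some $\rho_j\to0$. A subsequence of the rescalings $u(\rho_j\,\cdot)/M(\rho_j)$ then converges on the closed unit ball to a non-zero harmonic function $U$, which is radial in $\mathbf t$ and zero on the axis. Write $U=\sum_kU_k(\theta)|\mathbf t|^{2k}$ near the origin. Harmonicity gives
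\[
(2k+2)(2k+5)U_{k+1}=-U_k''.
\]
Since $U_0=0$ we get $U=0$, a contradiction. So $u$ vanishes to infinite order. Aronszajn's theorem shows that $\chi$ vanishes on an open set, and then, applied to $J\chi=0$, on the whole annulus.
\end{proof}

Let $v$ be a Lipschitz Jacobi field on $D$, and let $\chi$ be a distributional section on $D$ which is as in Lemma~\ref{continuation} near $S^1$. Then $\nabla_t\chi=3x^2x_t\chi_3+o(t^2)$, and $x_t\,\diff\theta$ tends to the length element of $K$. Green's formula on $t\geq\tau$, with $\tau\to0$, gives
\begin{equation}\label{green}
\int_Dx^{-2}\,v\cdot J\chi=3\int_Kv\cdot\chi_3 .
\end{equation}

\begin{remark}\label{regular-value}
An immersed disc is non-degenerate if and only if every $\hat\eta^\perp|_{S^1}$ is the boundary value of a Jacobi field, i.e.\ the linearised boundary map is surjective. Indeed, if $\ker J=0$ then Lemma~\ref{dirichlet} provides these fields. Conversely, if they exist then \eqref{green} forces $\chi_3=0$, and so $\chi=0$, for every $\chi\in\ker J$.
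\end{remark}

\subsection{Moving the knot}

\begin{definition}
Let $a_1,\ldots,a_b$ be the branch points of $f$, where $b\geq0$, and let $E\subset C^{2,\alpha}(S^1,\R^3)$ be a finite-dimensional subspace. Write $\J_f(E)$ for the space of pairs $(v,\eta)$, with $v$ a continuous section of $N$ over $\oD$ and $\eta\in E$, such that
\[
Jv=0,\qquad v=\hat\eta^\perp\text{ on }S^1,\qquad \nabla v(a_j)=0\text{ for all }j .
\]
We say that $E$ is \emph{large} for $f$ if $\dim\J_f(E)\leq\dim E-4b$.
\end{definition}

A space containing a large one is large. An immersed disc is non-degenerate exactly when $E=0$ is large.

\begin{proposition}\label{large-exists}
Every minimal disc has a large space $E$ consisting of smooth maps.
\end{proposition}

\begin{proof}
Let $\mathscr C$ be the $4b$-dimensional space of distributions $v\mapsto\sum_jc_j\cdot\nabla v(a_j)$. Put $k=\dim\ker J$, and let $\rho$ be the rank of $v\mapsto(\nabla v(a_j))_j$ on $\ker J$. Let $\mathscr N$ be the space of distributional sections $\chi$ which have $x^{-2}J\chi\in\mathscr C$ and are $O(\sigma^2)$ near $S^1$.

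Suppose $c\in\mathscr C$ vanishes on $\ker J$. Solve $x^{-2}J\chi=c$ near the points $a_j$ and cut off. The error is smooth, compactly supported and annihilates $\ker J$, so Lemma~\ref{dirichlet} removes it. Thus $c$ arises from an element of $\mathscr N$, and
\[
\dim\mathscr N\geq k+4b-\rho .
\]

The map $\chi\mapsto\chi_3$ is injective on $\mathscr N$. For if $\chi_3=0$, then by unique continuation $\chi$ is supported at the $a_j$. If it were non-zero, $J\chi$ would have order at least two, which it does not. So there is a finite-dimensional space $E$ of smooth maps such that the pairing $\int_K\eta\cdot\chi_3$ maps $E$ onto $\mathscr N^*$.

If $(v,\eta)\in\J_f(E)$, then $v$ is Lipschitz by Lemma~\ref{dirichlet}, and \eqref{green} shows that $\eta$ annihilates $\mathscr N$. The pairs with $\eta=0$ form a space of dimension $k-\rho$. Hence
\[
\dim\J_f(E)\leq(\dim E-\dim\mathscr N)+k-\rho\leq\dim E-4b.\qedhere
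\]
\end{proof}

\section{The space of minimal discs}\label{moduli}

The main results of this section are Proposition~\ref{avoid}, which shows that paths of knots can avoid branched discs, and Propositions~\ref{manifold} and~\ref{orientation}, which give oriented manifolds of immersed discs. Given $E$ as above, we write $\E=C^0(\oD,\R^4)\times E$.

\subsection{Differences of nearby discs}

\begin{lemma}\label{differences}
Let $(g_n,\gamma_n)\neq(g_n',\gamma_n')$ be two sequences converging to $(f,\gamma)$ in $\M$, with $\gamma_n-\gamma_n'\in E$. Let $\epsilon_n$ be the norm of their difference in $\E$. Then a subsequence of
$\epsilon_n^{-1}(g_n-g_n',\gamma_n-\gamma_n')$
converges in $\E$, and smoothly on compact subsets of $D$. The limit $(V,\eta)$ satisfies
\begin{equation}\label{tangent}
\begin{gathered}
JV^\perp=0\ \text{ and }\ V_z\cdot f_z=0\ \text{ on }D,\qquad
V^\perp=\hat\eta^\perp\ \text{ and }\ V\cdot e_0=0\ \text{ on }S^1,\\
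V(\zeta)=\eta(\zeta)\ \text{ for }\zeta=1,i,-1 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We drop $n$ from $g_n,g_n',\epsilon_n$ and put $v=g-g'$, $v_0=v\cdot e_0$ and $\eta_n=\gamma_n-\gamma_n'$. Until we pass to the limit, $x$, $L$, $\Pi$ and $\hat\eta_n$ are defined using $g$. Subtracting the two equations \eqref{harmonic} gives
\begin{equation}\label{difference-equation}
xLv=-v_0\Delta g'+2\nabla v_0\cdot\nabla g'-\langle\nabla g+\nabla g',\nabla v\rangle\,e_0 .
\end{equation}
By interior estimates, $v/\epsilon$ is bounded in $C^\infty_{\mathrm{loc}}(D)$ and $|\nabla v|\leq C\epsilon/\sigma$. Also $v$ is bounded in $C^2(\oD)$, so interpolation gives $|\nabla v|^2\leq C\epsilon$. It remains to control $v/\epsilon$ on a closed annulus $A=\{r_0\leq|z|\leq1\}$ which contains no branch points of $f$.

\emph{The normal part.} Apply $\Pi$ to \eqref{difference-equation}. Since $\Pi\nabla g'=-\Pi\nabla v$ and $\Pi e_0=O(\sigma)$, each term on the right becomes $O(\epsilon)$. Since $\nabla\Pi=O_\infty(1)$ on $A$, it follows that, componentwise,
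\[
L\big(\Pi(v-\hat\eta_n)\big)=O(\epsilon/\sigma).
\]
On $S^1$ write $g=\gamma_n\circ\phi$ and $g'=\gamma_n'\circ\phi'$. Then
\[
v=(\gamma_n\circ\phi-\gamma_n\circ\phi')+\eta_n\circ\phi' .
\]
The $\gamma_n$ are uniformly bi-Lipschitz, so $|\phi-\phi'|\leq C\epsilon$. The bracket is therefore tangent to $g$ up to an error $O(\epsilon^2)$, and $\eta_n\circ\phi'=\hat\eta_n+O(\epsilon^2)$. So $\Pi(v-\hat\eta_n)=O(\epsilon^2)$ on $S^1$. As $Lx\leq-c/\sigma$ on $A$, the maximum principle gives
\[
|\Pi(v-\hat\eta_n)|\leq C(\epsilon^2+\epsilon\sigma)\quad\text{on }A .
\]
Together with the interior bounds, this shows that a subsequence of $\Pi v/\epsilon$ converges uniformly on $A$, with the stated boundary value.

\emph{The tangential part.} Let $h=z\,v\cdot(g+g')_z$. Both maps are conformal, so $v_z\cdot(g+g')_z=0$ and hence $h_z=O(\epsilon)$. On $S^1$ we have $\re h=\frac12v\cdot\del_r(g+g')=0$, because $v_0=0$ and $\del_r(g+g')$ is parallel to $e_0$. Extend $h$ across $S^1$ by $-\overline{h(1/\bar z)}$. The extension is continuous, and both it and its $z$-derivative are $O(\epsilon)$ on $|z|<2$. By Cauchy's formula, $h/\epsilon$ is bounded in $C^{0,1/2}(\oD)$.

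On $A$, the pair $(\Pi v,h)$ determines $v$, by a linear map which converges uniformly. So a subsequence of $v/\epsilon$ converges uniformly. The identity $JV^\perp=0$ follows from \eqref{linearisation} away from branch points, and at them by continuity. The other identities pass directly to the limit.
\end{proof}

\subsection{Discs with branch points}

For a list $\mathbf m=(m_1,\ldots,m_b)$ of positive integers, let $\B_{\mathbf m}\subset\M\times D^b$ be the closed set where all derivatives of the disc of orders $1,\ldots,m_j$ vanish at the $j$th point, for each $j$. When $b=0$ this is just $\M$.

\begin{proposition}\label{lipschitz}
Let $a_1,\ldots,a_b$ be all the branch points of $(f,\gamma)\in\M$, with orders $m_1,\ldots,m_b$, and let $E$ be large for $f$. There are a neighbourhood $U$ of $(f,\gamma,a)$ in $\B_{\mathbf m}$ and a bounded linear map $\lambda\colon\E\to\R^{\dim E-2b}$ with the following property. If two elements of $U$ have knots which differ by an element of $E$, then their difference $\delta\in\E$ satisfies $\|\delta\|\leq C|\lambda(\delta)|$.
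\end{proposition}

\begin{proof}
Take two sequences as in Lemma~\ref{differences}, coming from points of $\B_{\mathbf m}$ which converge to $(f,\gamma,a)$. Consider one branch point, which we call $a$, of order $m$. Let $p_n,p_n'\to a$ be the corresponding marked points. By \eqref{branch}, $\del_z^mf$ has injective derivative at $a$. Since $\del_z^mg_n(p_n)=0=\del_z^mg_n'(p_n')$, it follows that $|p_n-p_n'|\leq C\epsilon_n$. Pass to a subsequence for which $(p_n-p_n')/\epsilon_n\to\dot a$. Subtracting the vanishing conditions for $g_n$ and $g_n'$, and taking the limit, gives
\begin{equation}\label{jet}
V+\diff f(\dot a)=V(a)+O(|z-a|^{m+1}),
\end{equation}
where $\dot a$ is regarded as a constant vector field.

Let $\T\subset\E$ be the vector space of all $(V,\eta)$, smooth on $D$, which satisfy \eqref{tangent} and, at each branch point, \eqref{jet} for some $\dot a$. We claim that
\begin{equation}\label{dimension}
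\dim\T\leq\dim E-2b .
\end{equation}
The conditions $V(a_j)^\top=0$ define a subspace $\T_0$ of codimension at most $2b$. It suffices to show that $(V,\eta)\mapsto(V^\perp,\eta)$ injects $\T_0$ into $\J_f(E)$.

By \eqref{jet}, $V^\perp=\Pi\,V(a_j)+O(|z-a_j|^2)$. On $\T_0$ the vector $V(a_j)$ is normal at $a_j$, and $\Pi(\diff\Pi)\Pi=0$, so $\nabla V^\perp(a_j)=0$. Thus the map does take values in $\J_f(E)$. Now suppose that $V^\perp=0$ and $\eta=0$. Then $V(a_j)=0$, so $V=O(|z-a_j|^{m_j})$ by \eqref{jet}. Hence $V=\diff f(w)$ for a bounded vector field $w$. The equation $V_z\cdot f_z=0$ says that $w$ is holomorphic away from the $a_j$, and so everywhere. By \eqref{tangent}, $w$ is tangent to $S^1$ and vanishes at three points of $S^1$. So $w=0$, which proves \eqref{dimension}.

Choose $\lambda$ to be injective on $\T$. If no $U$ and $C$ existed, Lemma~\ref{differences} would produce a unit vector in $\T$ killed by $\lambda$.
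\end{proof}

\begin{proposition}\label{avoid}
Suppose the segment $\gamma_t=(1-t)\gamma_0+t\gamma_1$, $0\leq t\leq1$, lies in $\K$. There are arbitrarily small $p\in C^{2,\alpha}(S^1,\R^3)$ such that no knot $\gamma_t+p$ is filled by a branched minimal disc.
\end{proposition}

\begin{proof}
Let $\mathscr P$ be the closed span of $\gamma_0$, $\gamma_1$ and the smooth maps. This is a separable Banach space, and we consider only knots in it. For each branched disc, choose a large $E\subset\mathscr P$ containing $\gamma_1-\gamma_0$, and a neighbourhood $U$ as in Proposition~\ref{lipschitz}. We take $U$ closed, with the marked points confined to a compact subset of $D$. By separability, countably many such $U$ account for all branched discs.

The set $Z$ of knots arising from one $U$ is closed in $\K\cap\mathscr P$, since $\beta$ is proper. So, in a small ball about $0\in\mathscr P$, the set of $p$ for which the segment $\gamma_t+p$ meets $Z$ is closed. It also has empty interior. Indeed, by Proposition~\ref{lipschitz}, $Z\cap(\gamma_0+p+E)$ is a Lipschitz image of a subset of $\R^{\dim E-2}$. Its sum with the line $\R(\gamma_1-\gamma_0)$ therefore has measure zero in $\gamma_0+p+E$, so almost every nearby point of $p+E$ gives a segment missing $Z$. Baire's theorem completes the proof.
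\end{proof}

\subsection{Smoothness of the moduli space}

In this subsection and the next, $W$ is an open subset of a translate of $E$, with $W\subset\K$. We assume that every disc in $\M_W=\beta^{-1}(W)$ is immersed and that $E$ is large for each of them.

We use one classical fact about the Riemann--Hilbert problem on the disc \cite[Ch.~IV]{Vekua}: the map
\begin{equation}\label{RH}
w\mapsto\big(w_{\bar z},\ \re(\bar zw)|_{S^1},\ \im(\bar zw)|_{\{1,i,-1\}}\big)
\end{equation}
is an isomorphism $C^{1,\alpha}(\oD,\C)\to C^{0,\alpha}(\oD,\C)\times C^{1,\alpha}(S^1,\R)\times\R^3$.

\begin{proposition}\label{manifold}
$\M_W$ is a $C^1$ submanifold of $C^0(\oD,\R^4)\times W$, of dimension $\dim E$. The map $(V,\eta)\mapsto(V^\perp,\eta)$ identifies its tangent space at $(f,\gamma)$ with $\J_f(E)$.
\end{proposition}

\begin{proof}
For small $(\xi,\eta)\in X\times E$, put
\[
g=f+\hat\eta+\xi,\qquad \Phi(\xi,\eta)=\Pi\,\mathbf H(g),
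\]
where $\Pi$ is the projection for $f$. The map $g=(x_g,y_g)$ is a $C^{1,1}$ immersion of $\oD$ whose boundary is the knot $\gamma+\eta$. It is minimal if and only if $\Phi=0$.

We check that $\Phi$ is a smooth map to $Y$. The quantities $\nabla g$, $\nabla^2g$, $x_g/\sigma$ and, near $S^1$, $\del_ry_g/\sigma$ are bounded affine functions of $(\xi,\eta)$ with values in $\Lambda^{0,\alpha}$. It suffices to write $\mathbf H(g)$ as a smooth function of these. This is clear for $H(g)$, and for the other term away from $S^1$. Near $S^1$, the identity $(\del_rg)^\perp=0$ gives
\[
\frac{e_0^\perp}{x_g}=-\frac{\sigma}{x_g\,\del_rx_g}\left(\frac{\del_ry_g}{\sigma}\right)^{\!\perp},
\]
with normal parts taken along $g$.

By \eqref{linearisation}, $\diff\Phi_0(\xi,\eta)=-2|\nabla f|^{-2}J(\xi+\hat\eta^\perp)$. This operator has index $\dim E$ by Lemma~\ref{dirichlet}. Its kernel injects into $\J_f(E)$, which has dimension at most $\dim E$. So it is surjective, and near the origin $\Phi^{-1}(0)$ is a manifold of dimension $\dim E$.

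Next we parametrise the solutions conformally. The Beltrami coefficient $\mu\in C^{0,\alpha}(\oD)$ of the metric induced by $g$ depends smoothly on $(\xi,\eta)$, and vanishes at the origin. By \eqref{RH} and the implicit function theorem, there is a solution $w\in C^{1,\alpha}(\oD)$ of
\[
w_{\bar z}=\mu w_z,\qquad |w|=1\text{ on }S^1,\qquad w(\zeta)=\zeta\text{ for }\zeta=1,i,-1,
\]
which is close to the identity and depends smoothly on $(\xi,\eta)$. It is a diffeomorphism of $\oD$, of class $C^{2,\alpha}$ in the interior. Thus $\Psi(\xi,\eta)=(g\circ w^{-1},\gamma+\eta)$ maps $\Phi^{-1}(0)$ into $\M_W$, and is $C^1$ as a map to $C^0\times W$. Its derivative at the origin has normal part $(\xi+\hat\eta^\perp,\eta)$, and so is injective.

By Lemma~\ref{differences}, this derivative takes values in the space $\T$ from the proof of Proposition~\ref{lipschitz}, with $b=0$. That space injects into $\J_f(E)$, so by counting dimensions the derivative maps onto $\T\cong\J_f(E)$. Hence $\lambda\circ\Psi$ is a local diffeomorphism. On the other hand, Proposition~\ref{lipschitz} says that $\lambda$ is injective on a neighbourhood of $(f,\gamma)$ in $\M_W$. (Here we choose an origin in $W$ to regard it as a subset of $E$.) So the image of $\Psi$ contains a neighbourhood of $(f,\gamma)$.
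\end{proof}

\subsection{Orientability of the moduli space}

Recall the Leray--Schauder sign \cite[\S8]{Deimling}. If $Q$ is compact and $1-Q$ is invertible, its sign is $(-1)^k$, where $k$ is the total algebraic multiplicity of the eigenvalues of $Q$ in $(1,\infty)$. The sign is multiplicative. It is constant along a path of invertible operators $1-Q_t$, provided $(t,v)\mapsto Q_tv$ is continuous and takes bounded sets to precompact ones.

For any immersed $f$ and $(V,\eta)\in\E$, let $P_f(V,\eta)$ be the solution $v$ of
\[
J_0v=\A V^\perp,\qquad v=\hat\eta^\perp\text{ on }S^1 .
\]
Then $\J_f(E)$ is the space of solutions of $V=P_f(V,\eta)$. By the uniform Lipschitz bound and the uniqueness in Lemma~\ref{dirichlet}, $P_f(V,\eta)\in C^0$ is jointly continuous in $(f,V,\eta)$, and lies in a compact set when $(V,\eta)$ is bounded and $f$ lies in a compact set. In particular $\dim\J_f(E)$ is upper semicontinuous, so
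\begin{equation}\label{open}
\text{the immersed discs for which a given $E$ is large form an open subset of $\M$.}
\end{equation}

\begin{proposition}\label{orientation}
Fix an orientation of $E$. Then $\M_W$ has an orientation such that, at each non-degenerate disc $f$, the derivative of $\beta\colon\M_W\to W$ has sign $(-1)^{\ind(f)}$.
\end{proposition}

\begin{proof}
Choose a bounded linear map $\lambda\colon\E\to E$ which restricts to an isomorphism on $\J_f(E)$. The operator
\[
S_\lambda(V,\eta)=\big(V-P_f(V,\eta),\ \lambda(V,\eta)\big)
\]
on $\E$ is injective and differs from the identity by a compact operator, so it has a sign. Orient $\J_f(E)$ so that $\lambda\colon\J_f(E)\to E$ has this same sign.

The result does not depend on $\lambda$. Composing $\lambda$ with an automorphism of $E$ multiplies both signs by the sign of its determinant. If two choices agree on $\J_f(E)$, then linear interpolation joins the operators $S_\lambda$ through invertible ones. The orientation is also continuous in $f$, since one $\lambda$ serves for all nearby discs and the sign of $S_\lambda$ is then locally constant.

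When $f$ is non-degenerate we may take $\lambda(V,\eta)=\eta$, which is $\diff\beta$. Then $S_\lambda$ is triangular, and its sign is that of $1-G$, where $G=J_0^{-1}\A$ acts on continuous sections of $N$. Let $\mathscr H$ be the completion of the compactly supported sections in the norm $(\int x^{-2}|\nabla v|^2)^{1/2}$. Hardy's inequality
\[
\int\sigma^{-4}|v|^2\leq C\int\sigma^{-2}|\nabla v|^2
\]
and Rellich's theorem show that $G$ is compact and self-adjoint on $\mathscr H$. The second variation is $\langle(1-G)v,v\rangle_{\mathscr H}$. So $\ind(f)$ is finite, and is the number of eigenvalues of $G$ on $\mathscr H$ which exceed $1$.

By Hardy's inequality and interior estimates, an eigenvector in $\mathscr H$ with non-zero eigenvalue is $O(\sigma)$. It therefore lies in $X$, by Lemma~\ref{dirichlet}. The continuous generalised eigenvectors with non-zero eigenvalue also lie in $X$, and $X\subset\mathscr H$. So the two counts of eigenvalues agree, and the sign is $(-1)^{\ind(f)}$.
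\end{proof}

\section{Knot invariants from counting minimal discs}\label{invariants}

\subsection{The count as a degree}

\begin{lemma}\label{degree}
Let $I\subset\K$ be a closed segment, possibly a point, such that all discs in $\beta^{-1}(I)$ are immersed. Then $I$ lies in the closure of the set of regular knots. Each regular knot in $I$ is filled by finitely many discs, and $n_d$ takes the same value on all of them.
\end{lemma}

\begin{proof}
The set $\beta^{-1}(I)$ is compact. By Proposition~\ref{large-exists} and \eqref{open}, there is one space $E\neq0$ which contains the direction of $I$ and is large for all of these discs. By \eqref{open} and properness, $I$ has a connected neighbourhood $W$ in $I+E$ to which Propositions~\ref{manifold} and~\ref{orientation} apply.

So $\beta\colon\M_W\to W$ is a proper $C^1$ map between oriented manifolds of equal dimension. Its derivative at $f$ has kernel $\ker J$, so its regular values are exactly the regular knots in $W$. These are dense by Sard's theorem, and have finite preimages. Convergence in $\M$ implies $C^2$ convergence, so $d(f)$ is locally constant on $\M_W$. Restricted to the open and closed set where $d(f)=d$, the map $\beta$ has a Brouwer degree. By Proposition~\ref{orientation}, this degree equals $n_d(K)$ for every regular $K\in W$.
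\end{proof}

\subsection{The proof of Theorem~\ref{main}}

Regular knots form an open set, by properness and \eqref{open} with $E=0$. They are dense, by Proposition~\ref{avoid} with $\gamma_0=\gamma_1$ followed by Lemma~\ref{degree}. This proves part~1. Part~2 follows from Lemma~\ref{degree}, and from the finiteness of the index shown in Proposition~\ref{orientation}.

For part~3, suppose first that $\gamma_0$ and $\gamma_1$ are regular and that the segment between them lies in $\K$. Take $p$ from Proposition~\ref{avoid}, so small that the segments from $\gamma_i$ to $\gamma_i+p$ consist of regular knots. Applying Lemma~\ref{degree} three times gives
\[
n_d(\gamma_0)=n_d(\gamma_0+p)=n_d(\gamma_1+p)=n_d(\gamma_1).
\]
In general, an isotopy is a path of $C^1$ embeddings $S^1\to S^3$. Each embedding has a $C^1$ neighbourhood which is a convex set of embeddings in suitable half-space coordinates. Cover the path by a finite chain of such neighbourhoods, and use part~1 to choose a regular knot in each overlap. The definition of $n_d$ does not involve coordinates, so part~3 follows from the case just treated.

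For part~4, let $K$ be the unit circle in the plane $y_3=0$, and let $f$ fill $K$. The functions $y_3$ and $|f|^2-1$ are killed by $L$ and vanish on $S^1$. So $f$ maps into a totally geodesic plane. As a weakly conformal map to this plane which is bijective on the boundary, it is a conformal diffeomorphism. Hence there is exactly one disc. It has $\A=0$, so is non-degenerate with index zero. The constant normal field $e_3$ shows that $d(f)=0$.\qed

\medskip
In particular, every regular unknot is filled by an immersed minimal disc with $d=0$. By Theorem~\ref{proper}, every unknot is filled by a $C^2$ limit of such discs.

\begin{remark}\label{other-signs}
The proof of part~3 uses only that $d$ is locally constant on the space of immersed minimal discs. It shows equally that $\sum_f(-1)^{\ind(f)}\omega(f)$ is an isotopy invariant for any locally constant function $\omega$ on that space. Two coherent orientations differ by a locally constant sign. So the invariance holds for any coherent convention of signs, and not just the one given by the Morse index.
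\end{remark}

\end{document}
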